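# A sum rule for the charged Higgs mass and constraints on gauge-mediated supersymmetry-breaking models at large tan β

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact one-loop sum rule for the Higgs soft masses in gauge mediation, keeping all third-generation Yukawa and all gauge couplings. It bounds the charged Higgs mass, which controls $b\to s\gamma$, by the slepton and higgsino masses, which control $a_\mu$:
$$m_{H^\pm}^2\lesssim\left[1-(1-\eta)\,y_b^2/y_t^2\right](m_L^2+\mu^2).$$
We assume unified gaugino masses, non-negative but otherwise arbitrary gauge-mediated scalar masses, and messengers up to $10^5$ times heavier than the squarks. Under mild conditions on the Yukawa couplings we prove $\eta\le0.10$, and $\eta\le0.04$ for at most four messengers. We obtain lower limits on sparticle masses as a function of $\tan\beta$, and an upper limit on $\tan\beta/(1+\Delta_b)$ that does not decouple.

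## 1 Introduction

Gauge-mediated supersymmetry breaking (GMSB) fixes the sparticle spectrum in terms of a few flavor-blind parameters, so a limit on one mass constrains the others. Mahanthappa and Oh [1] used this to combine $b\to s\gamma$ with $a_\mu=(g-2)_\mu/2$ for $n=1$ and $n=3$ messengers. They found mass limits that rise with $\tan\beta$, and they excluded $\tan\beta=60$. Their dipole constraints rely on sparticles near the weak scale and disappear for a heavy spectrum.

Both observables now agree with the standard model (SM). The measured ${\rm BR}(\bar B\to X_s\gamma)$ is $(3.49\pm0.19)\times10^{-4}$ and the prediction is $(3.54\pm0.14)\times10^{-4}$. In the type-II two-doublet model this gives $m_{H^\pm}>670$ GeV [2]. For the muon, $a_\mu^{\rm exp}-a_\mu^{\rm SM}=38(63)\times10^{-11}$ [3]. In addition, ditau searches exclude $\tan\beta>19$ at $m_A=1.5$ TeV in the $M_h^{125}$ benchmark [4], and the light Higgs mass requires multi-TeV stops in ordinary GMSB [5].

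The closest messenger-independent result is $m_A^2\approx m_L^2+\mu^2$, obtained by Knapen, Redigolo and Shih [6] with $y_b$ and $y_\tau$ neglected. It has long been known that $m_A$ falls as $y_b$ approaches $y_t$, from approximate solutions [7] and from numerical studies [8–10]. For example, Ref. [8] finds $\tan\beta\lesssim68$ in one GMSB model, and Ref. [9] finds that pure gauge mediation needs a hypercharge $D$-term to reach very large $\tan\beta$. Iterative solutions of the renormalization group (RG) equations are also available [11].

In this work we prove an inequality between low-energy quantities that holds for a whole class of messenger sectors, to all orders in the leading logarithm. To our knowledge it is new. It strengthens the mass limit implied by Ref. [6] by a factor of 1.6 at $\tan\beta/(1+\Delta_b)=50$ and 2.8 at 60. It also gives a large-$\tan\beta$ exclusion that, unlike the dipole exclusion of Ref. [1], persists for squarks as heavy as 100 TeV.

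## 2 The model

Let $M$ be the messenger scale, $Q$ the squark mass scale and $q$ the running scale. Define
$$x=\frac{\ln(M/q)}{8\pi^2},\qquad T=\frac{\ln(M/Q)}{8\pi^2},\qquad s=T-x .$$
A dot denotes $d/dx$ and a prime denotes $d/ds$. The gauge couplings obey $(g_a^2)'=b_ag_a^4$ with $b_a=(11,1,-3)$, where $g_1$ is the SM hypercharge coupling.

The gaugino masses are unified, $M_a=(\frac53g_1^2,\,g_2^2,\,g_3^2)\Lambda_G$ with $\Lambda_G\ge0$. The scalar masses are those of general gauge mediation [12]:
$$m_f^2=2\sum_aC_a(f)\,h_a,\qquad \dot h_a=2g_a^2M_a^2,\qquad h_a(M)\ge0 .\tag{1}$$
Here $C_a$ is the quadratic Casimir, and the three $h_a(M)$ are arbitrary. Equation (1) holds for all scalars at $M$, and for the first two generations at every scale. In particular $m_L^2=\frac32h_2+\frac12h_1$ and $m_E^2=2h_1$. Trilinear terms vanish at $M$, while $\mu$ and $B\mu$ are free.

We define $n$ as the smallest number such that $h_a(M)\ge M_a^2(M)/n$ for all $a$, and allow $n=\infty$. In the models of Ref. [1] this is the messenger number, up to threshold functions.

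For $i=t,b,\tau$ put $Y_i=y_i^2$ and
$$c_{ia}=\begin{pmatrix}13/9&3&16/3\\7/9&3&16/3\\3&3&0\end{pmatrix},\qquad K_{ij}=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix},$$
$$G_i=\sum_ac_{ia}g_a^2,\qquad \Gamma_i=\sum_ac_{ia}g_a^2M_a,\qquad S_i=\sum_ac_{ia}h_a .$$
We write $S_i^G=S_i-S_i(M)$ for the part generated by the gauginos. The one-loop RG equations [13] become, with $j$ summed,
$$\dot Y_i=Y_i(G_i-K_{ij}Y_j),\qquad \dot A_i=\Gamma_i-K_{ij}Y_jA_j,\qquad \dot I_i=Y_i(P_i-K_{ij}I_j).\tag{2}$$
Here $P_i=S_i+A_i^2$, and $A_i=I_i=0$ at $M$. The $I_i$ are the Yukawa contributions to the scalar masses. In particular,
$$m_{H_u}^2=m_L^2-3I_t,\qquad m_{H_d}^2=m_L^2-I_d,\qquad I_d\equiv3I_b+I_\tau .$$
Tree-level electroweak symmetry breaking at $Q$ gives
$$3I_t-I_d=(m_A^2+m_Z^2)|\cos2\beta|,\qquad 3I_t=m_L^2+\mu^2+\tfrac12m_Z^2|\cos2\beta|-m_A^2\cos^2\beta .\tag{3}$$

We make three assumptions about the interval between $Q$ and $M$.

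**(a)** $\tan\beta\ge10$, $2\ {\rm TeV}\le Q\le100$ TeV and $M/Q\le10^5$, so that $T\le0.146$. The measured couplings [14] then satisfy the bounds that we use:
$$0.56\le g_3^2\le1.05,\quad 0.37\le g_2^2\le0.44,\quad 0.13\le g_1^2\le0.19,\quad G_t\le7,\quad Y_t\le Y_t(Q)\le0.72 .$$

**(b)** $y_b\le1$ and $y_\tau\le1.2$.

**(c)** The ratio $\sigma\equiv Y_\tau/Y_b$ obeys $\sigma(2m_L^2+m_E^2)\ge m_E^2$.

Condition (c) holds for any $h_a$ if $\sigma\ge2/3$. For the models of Ref. [1] it requires only $\sigma\gtrsim0.25$, while $\sigma(Q)\approx0.6$–$0.8$ before threshold corrections.

## 3 The analysis

Let $r=y_b/y_t$ and $m_{\tilde q}^2=\frac12(m_{\tilde u_L}^2+m_{\tilde u_R}^2)$, with soft masses and couplings evaluated at $Q$. Define
$$f=\frac{1.05\,nT}{1+1.05\,nT},\qquad \eta=f\,(0.18T+1.62T^2+12.4T^3),\qquad \tilde\eta=17fT^2,\qquad \zeta=\frac{1-e^{-4.32T}}2 .$$

**Theorem.** *Under (a)–(c), equations (2) and (3) with $m_A^2\ge0$ require*
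$$r^2<\frac{1-\tilde\eta}{1-\tilde\eta-\eta}\tag{4}$$
*(with $n>0$). For $r\le1$ they imply*
$$m_{H^\pm}^2|\cos2\beta|\le\left[1-(1-\eta)r^2\right]\left(m_L^2+\mu^2+\tfrac12m_Z^2\right).\tag{5}$$
*If also $m_{H_u}^2\le0$, then*
$$m_{H^\pm}^2|\cos2\beta|\le\left[1-(1-\eta)r^2\right]\frac{2\zeta}{1-\zeta}\,m_{\tilde q}^2 .\tag{6}$$

For any $n$ this gives $\eta<0.10$ and $r<1.09$. For $n\le4$ it gives $\eta<0.04$ and $r<1.03$. The condition $m_{H_u}^2\le0$ can fail only if $|\mu|<m_A\cos\beta$. We prove the theorem in five steps.

**The sum rule.** Put $N=Y_t/Y_b$ and $\gamma=G_t-G_b=\frac23g_1^2$, and consider
$$X=3I_t-NI_d .$$
From (2), $\dot N=N(\gamma+Y_\tau)+5Y_t(1-N)$, and therefore
$$\dot X=3Y_t(P_t-P_b-5I_t+5I_b+I_\tau)-NY_\tau(P_\tau-I_d-3I_\tau)-\dot NI_d .$$
The terms in $Y_\tau I_d$ cancel. Using $15I_b+3I_\tau-5I_d=-2I_\tau$ and $3(S_t-S_b)=2h_1$, we find
$$\dot X+5Y_tX=Y_t\left[3(A_t^2-A_b^2)+2h_1-\sigma P_\tau+(3\sigma-2)I_\tau-\frac{\gamma I_d}{Y_b}\right].$$
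With $\omega(s)=\exp(-5\int_0^sY_t)$, integration gives the exact sum rule at $Q$:
$$3I_t-I_d=(1-r^2)\,3I_t+r^2X,\tag{7}$$
$$X=\int_0^T\!ds\,\omega Y_t\left[3(A_t^2-A_b^2)+2h_1-\sigma P_\tau+(3\sigma-2)I_\tau-\frac{\gamma I_d}{Y_b}\right].\tag{8}$$
It remains to bound $X$ from above.

**Signs and sizes of the running terms.** Let $\alpha(x)=\int_0^x\Gamma_t$, $a=\alpha(T)$ and $u=x/T$. The ranges in (a) give
$$\Gamma_\tau\le\Gamma_t/3,\qquad \Gamma_t-\Gamma_b=\gamma M_1\le0.02\,\Gamma_t .$$
They also show that $\Gamma_t$ and $\dot S_t$ increase with $x$. Hence $\alpha$ and $S_t^G$ are convex, so $\alpha\le x\Gamma_t$ and $\alpha\le au$. The Cauchy–Schwarz inequality gives $\alpha^2\le\frac72xS_t^G\le0.511\,S_t^G$.

We claim that at every scale
$$0\le A_t,A_b\le\alpha,\qquad |A_\tau|\le\alpha/3,\tag{9}$$
$$I_t,\ I_b,\ I_d\ge0,\qquad I_b\le0.171\,S_t .\tag{10}$$
In each case we show that the flow cannot cross the boundary. We may take $h_3(M)>0$, since $h_3(M)=0$ follows by continuity.

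While $0\le A_b\le\alpha$, the equation for $A_\tau$ gives
$$-0.22\,\alpha\le-3\int_0^xY_bA_b\le A_\tau\le\alpha/3 .$$
The bound $A_t\le\alpha$ is immediate. The other boundaries of (9) are as follows.

- At $A_t=0$, $\dot A_t\ge(1-T)\Gamma_t>0$.
- At $A_b=0$, $\dot A_b\ge(0.98-1.2T)\Gamma_t>0$.
- Since $\dot Y_b/Y_b>-4$, earlier values of $Y_b$ are less than twice the current one. Thus $-Y_\tau A_\tau\le0.64\,Y_b\alpha$, and at $A_b=\alpha$ we have $\dot A_b<\Gamma_t=\dot\alpha$.

By (9) and convexity, $\int_0^xA_{t,b}^2\le x\alpha^2/3\le0.025\,S_t$. Suppose $I_t,I_b\ge0$ up to $x$. Then $-I_\tau$ is at most $\frac34$ of the running maximum of $I_b$, so that maximum grows at a rate at most $Y_bP_b$. Integrating (2) gives
$$I_t\le0.124\,S_t,\qquad I_b\le0.146\,S_b+0.025\,S_t\le0.171\,S_t,$$
$$I_\tau\le\tfrac14\left(1-e^{-5.76T}\right)(S_\tau+\alpha^2/9)\le0.143\,S_\tau+0.009\,S_t .$$
The boundaries of (10) are then as follows.

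- At $I_t=0$, $\dot I_t/Y_t\ge0.829\,S_t>0$.
- At $I_b=0$, $\dot I_b/Y_b\ge S_b-0.133\,S_t-0.143\,S_\tau>0$, because each $h_a$ has a positive coefficient.
- At $I_d=0$, $\dot I_d=3Y_b(P_b-I_t-3I_b)+Y_\tau(P_\tau+9I_b)$. The first bracket is at least $0.562\,S_b-0.199\,S_t$, which is positive because $S_t\le\frac{13}7S_b$.

This proves (9) and (10).

**The tau and hypercharge terms.** We show that all terms of (8) except the first have a non-positive sum. Split $I_\tau=U+V$, where
$$\dot U=Y_\tau(S_\tau-3U),\qquad \dot V=Y_\tau(A_\tau^2-I_d-3V),\qquad U(M)=V(M)=0 .$$
Since $S_\tau$ increases with $x$, we have $0\le U\le S_\tau/3$. Therefore
$$2h_1-\sigma S_\tau+(3\sigma-2)U\le2h_1-\min(\sigma,\tfrac23)\,S_\tau\le0 .\tag{11}$$
The last step uses $S_\tau=3(h_1+h_2)=2m_L^2+m_E^2$ and (c).

To treat $V$, put $\nu=\omega N$, which obeys $\nu'=-\nu(5Y_b+Y_\tau+\gamma)$. Define $\kappa(s)$ by
$$\kappa'=3Y_\tau-2Y_b+\kappa(5Y_b-2Y_\tau+\gamma),\qquad\kappa(0)=0 .$$
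Then
$$(\nu\kappa V)'=\omega Y_t(3\sigma-2)V-\nu\kappa Y_\tau(A_\tau^2-I_d),$$
and $\nu\kappa V$ vanishes at both ends. The terms of (8) containing $A_\tau^2$, $V$ and $I_d$ therefore sum to
$$-\int_0^Tds\,\nu\left[Y_\tau(1-\kappa)A_\tau^2+(\gamma+\kappa Y_\tau)I_d\right].\tag{12}$$

Both coefficients in (12) are positive. For $0\le\kappa\le1$, assumption (b) gives $\kappa'\le1.44(3-2\kappa)+3.13\kappa<4.6$, so $\kappa<4.6T<1$.

For the second coefficient, $\psi=-\kappa Y_\tau/\gamma$ satisfies $\psi(0)=0$ and
$$\psi'=\frac{Y_\tau(2Y_b+2\gamma\psi-3Y_\tau)}{\gamma}+\psi\,(8Y_b+\gamma-G_\tau-11g_1^2).$$
Maximizing over $Y_\tau$ bounds the first term by $(Y_b+\gamma\psi)^2/3\gamma$. For $0\le\psi\le1$ this gives $\psi'\le3.85+5.86\,\psi$, and so
$$\psi\le0.657\left(e^{5.86T}-1\right)<0.9 .$$
Hence $\gamma+\kappa Y_\tau>0$. Equations (8) and (10)–(12) now give
$$X\le3\int_0^Tds\,\omega Y_t\,(A_t^2-A_b^2).\tag{13}$$

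**The trilinear term.** Put $d=A_t-A_b$ and $\rho=1-N$. Equation (2) gives
$$\frac{d}{dx}(\omega d)=\omega\left[\gamma M_1+Y_\tau A_\tau+5\rho Y_bA_b\right],\qquad(\omega\rho)'=\omega N(\gamma+Y_\tau).$$
Wherever $\rho>0$ we have $N<1$. Hence $\omega\rho\le\rho_++1.57s$, where $\rho_+=\max(0,1-r^{-2})$. Using (9) and $\alpha\le au$, we obtain
$$\omega d\le a\left[0.02u+0.24Tu^2+2.5\rho_+Tu^2+7.85T^2\left(\frac{u^2}2-\frac{u^3}3\right)\right].$$
Since $0\le A_t+A_b\le2au$, equation (13) becomes
$$X\le Y_t(Q)\,a^2T\left[0.04+0.36T+2.75T^2+3.75\rho_+T\right].\tag{14}$$

Let $J=\int_0^TS_t^G\,ds$. With one-loop running, the gauge group $k$ contributes
$$c_{tk}\,g_k^2(Q)M_k(M)\,T\ \text{ to } a,\qquad c_{tk}\,g_k^2(Q)M_k^2(M)\,T^2\ \text{ to } J .$$
The Cauchy–Schwarz inequality gives $a^2\le G_t(Q)J\le7J$. The definition of $n$ gives $J\le1.05\,nT^2S_t(M)$. Thus
$$a^2\le7f\int_0^TS_t\,ds .\tag{15}$$

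**Completion of the proof.** The equation for $I_t$ integrates to
$$I_t(Q)=\int_0^Tw\,(P_t-I_b)\,ds,\qquad w=Y_t\exp\left(-6\int_0^sY_t\right),\qquad \frac{w'}{w}=Y_b-G_t\ge-7 .$$
By (10), $P_t-I_b\ge0.829\,S_t$. Both $e^{-7s}$ and $S_t$ decrease with $s$, so Chebyshev's integral inequality gives
$$3I_t\ge3(0.829)\,\frac{1-e^{-7T}}{7T}\,Y_t(Q)\int_0^TS_t\,ds\ \ge\ 1.556\,Y_t(Q)\int_0^TS_t\,ds .$$
With (14) and (15) this yields $X\le3I_t(\eta+\tilde\eta\rho_+)$. Inserting it in (7),
$$(m_A^2+m_Z^2)|\cos2\beta|\le3I_t\left[1-(1-\eta)r^2+\tilde\eta\max(0,r^2-1)\right].\tag{16}$$
The bracket must be positive, which gives (4). Inequality (5) follows from (3) and $m_{H^\pm}^2=m_A^2+m_W^2\le m_A^2+m_Z^2$.

For (6), note that $\int w\,ds\le\zeta/3$. By convexity,
$$\int_0^Tw\,(S_t^G+\alpha^2)\,ds\le0.72\left(\frac12+\frac{0.511}3\right)TS_t^G(Q)\le\frac\zeta3S_t^G(Q).$$
Since $I_b\ge0$, we get $3I_t\le\zeta S_t(Q)=\zeta(2m_{\tilde q}^2+m_L^2)$. If $m_{H_u}^2\le0$, then $m_L^2\le3I_t$, and (6) follows from (16). ∎

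The factor $1-r^2$ is optimal. As $T\to0$ with squark-dominated masses, (8) gives $X/I_t\to0$ and (5) is saturated, up to terms of order $m_Z^2$ and $\cos^2\beta$. We drop such terms from here on.

**Limits on sparticle masses.** Including the threshold correction $\Delta_b$ to the bottom mass [15],
$$r=\frac{t_{\rm eff}}{t_0},\qquad t_{\rm eff}=\frac{\tan\beta}{1+\Delta_b},\qquad t_0=\frac{y_t^{\rm SM}}{y_b^{\rm SM}} .$$
Ref. [14] gives $t_0=62.4$, $63.2$ and $64.7$ at $Q=3$, 10 and 100 TeV. We use $t_0=63$. Any limit $m_{H^\pm}>m_0$ then implies the bounds in Table 1.

*Table 1. Lower limits in units of $m_0$, from (5) and (6). The relation of Ref. [6] would give 1 throughout the first three rows.*

| Quantity | Models | $t_{\rm eff}=30$ | 40 | 50 | 55 | 60 |
|---|---|---|---|---|---|---|
| $\sqrt{m_L^2+\mu^2}$ | any $n$, $M/Q\le10^5$ | 1.12 | 1.25 | 1.51 | 1.78 | 2.33 |
| $\sqrt{m_L^2+\mu^2}$ | $n\le4$, $M/Q\le10^5$ | 1.13 | 1.27 | 1.59 | 1.93 | 2.78 |
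| $\sqrt{m_L^2+\mu^2}$ | $n\le4$, $M/Q\le10^2$ | 1.13 | 1.29 | 1.63 | 2.03 | 3.21 |
| $m_{\tilde q}$ | $n\le4$, $M/Q\le10^5$ | 1.4 | 1.6 | 2.0 | 2.4 | 3.5 |
| $m_{\tilde q}$ | $n\le4$, $M/Q\le10^2$ | 2.2 | 2.5 | 3.2 | 4.0 | 6.4 |

The $b\to s\gamma$ value $m_0=670$ GeV applies when the sparticle loops are negligible or add to the charged Higgs loop. Equation (9) fixes the sign of $A_t$. The leading higgsino–stop loop then adds for the sign of $\mu$ that makes the gluino contribution to $\Delta_b$ negative [9]. For that sign, $n\le4$ and $t_{\rm eff}=60$, the decay $b\to s\gamma$ alone requires $\sqrt{m_L^2+\mu^2}>1.8$ TeV.

The ditau value $m_0=1.5$ TeV applies to either sign, provided that decays to sparticles do not strongly dilute the signal. For $n\le4$ it gives:

- At $t_{\rm eff}=50$, $\sqrt{m_L^2+\mu^2}>2.3$ TeV and $m_{\tilde q}>3.0$ TeV.
- At $t_{\rm eff}=60$, $\sqrt{m_L^2+\mu^2}>4.1$ TeV and $m_{\tilde q}>5.3$ TeV.
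- For $M/Q\le10^2$, these squark limits rise to 4.9 and 9.6 TeV.

The squark limits exceed the direct LHC limits of about 2 TeV. They overtake the limit from the light Higgs mass [5] only at the largest $t_{\rm eff}$. Unlike that limit, they are independent of the calculation of $m_h$, and they diverge at a finite $t_{\rm eff}$.

**The upper limit on $\tan\beta$.** Inequality (4) reads
$$\tan\beta\lesssim65\,(1+\Delta_b)\quad(n\le4),\qquad \tan\beta\lesssim69\,(1+\Delta_b)\quad(\text{any }n).$$
These limits depend on the sparticle mass scale only through the slow running of $t_0$. For $n\le4$, they exclude $\tan\beta=60$ throughout the range (a)–(c) once $\Delta_b\lesssim-0.1$. For degenerate gluinos and sbottoms, the gluino loop gives $|\Delta_b|\simeq(\alpha_s/3\pi)(|\mu|/m_{\tilde q})\tan\beta$. This reaches 0.1 at $|\mu|/m_{\tilde q}\approx0.2$.

**The muon magnetic moment.** The maximum of $r[1-(1-\eta)r^2]$ is below 0.41, and the bracket in (16) is below 0.12 for $r>1$. Hence, for every allowed $\tan\beta$,
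$$\frac{t_{\rm eff}}{m_L^2+\mu^2}\le\frac{0.41\,t_0}{m_{H^\pm}^2}\approx\frac{26}{m_{H^\pm}^2}.\tag{17}$$
At fixed $m_{H^\pm}$, the $\tan\beta$ enhancement therefore saturates. Write the enhanced one-loop contribution as
$$\delta a_\mu=\frac{g_2^2m_\mu^2}{16\pi^2}\,\frac{t_\mu\,\varphi}{m_L^2+\mu^2},\qquad t_\mu=\frac{\tan\beta}{1+\Delta_\mu}.$$
Here $\Delta_\mu$ is the muon analogue of $\Delta_b$, and $\varphi$ is a function of mass ratios. The wino loops give $|\varphi|=5/6$ for degenerate masses [9]. Then (17) implies
$$|\delta a_\mu|\lesssim35\times10^{-11}\,|\varphi|\,\frac{t_\mu}{t_{\rm eff}}\left(\frac{1.5\ {\rm TeV}}{m_{H^\pm}}\right)^2 .$$
For $|\varphi|\lesssim1$ this is below the present uncertainty. The theorem does not bound $\varphi$, so $a_\mu$ can still constrain strongly hierarchical spectra.

## 4 Conclusion

The sum rule (7)–(8) gives the inequality (5), whose dependence on the messenger sector is confined to the small, explicitly bounded quantity $\eta$. It converts any limit on the charged Higgs mass into limits on slepton, higgsino and squark masses that grow steeply with $\tan\beta$. It also shows that electroweak symmetry breaking fails once $y_b$ exceeds $y_t$ by 3% for $n\le4$, or by 9% for any $n$. The large-$\tan\beta$ constraints of Ref. [1] are thereby replaced by ones that apply to a much wider class of messenger sectors and to squark masses up to 100 TeV.

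The theorem uses one-loop running and tree-level minimization. Two-loop running and threshold corrections not enhanced by $\tan\beta$ are expected to shift $t_0$ by a few percent, which matters most for the last column of Table 1. We have not treated $y_b>1$, tachyonic boundary masses, a hypercharge $D$-term, or messenger contributions that split $m_{H_u}^2$ from $m_{H_d}^2$. A measured violation of (5) would point to one of these, or to a failure of the other assumptions of Section 2.
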